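\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\Al}{\mathcal A}
\newcommand{\Ao}{\mathcal A_\circ}
\newcommand{\Bl}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\PB}{\mathcal P_\tau}
\newcommand{\KMS}{\mathcal K}
\newcommand{\Sol}{\mathcal S}
\newcommand{\hh}{\mathfrak h}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1.}\ }

\title{KMS Condition and Variational Principle for Lattice Systems\\
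without the Core Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider translation invariant dynamics of Fermion and spin lattice systems
under which every strictly local element is differentiable in time. Araki and
Moriya proved that translation invariant KMS states solve the variational
principle. They obtained the converse by assuming in addition that the strictly
local elements form a core for the generator.

Our main result replaces the core assumption by a necessary and sufficient
condition. The following properties are shown to be equivalent:\\
(a) At every temperature, zero included, the translation invariant KMS states
are exactly the solutions of the variational principle.\\
(b) There is at least one KMS state at one inverse temperature $\beta\neq0$.\\
(c) The dynamics conserves the mean energy.

They hold for every approximately inner dynamics, and for every dynamics whose
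potential is absolutely summable or involves a bounded number of bodies. In all
these cases the core assumption can be deleted. We also construct a translation
invariant thermodynamic limit of local dynamics for which the core assumption is
false.

A tool of independent interest is the invariance of the mean entropy under every
automorphism which commutes with the lattice translations.
\end{abstract}

\tableofcontents

\section{Introduction}

We compare two descriptions of the translation invariant equilibrium states of a
quantum lattice system. One is the KMS condition, which refers to a dynamics. The
other is the variational principle, which refers to a potential.

For spin systems with suitably decaying potentials, Lanford and Robinson
\cite{LR} derived the first from the second, and Araki \cite{A74} proved the
converse; see also \cite[\S6.2]{BR}. The most general result known to us is that
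of Araki and Moriya \cite{AM}. It covers Fermions as well as spins, and it starts
from the dynamics rather than from the potential.

Let $\Al$ be the $C^*$-algebra of a system on $\Z^\nu$, $\Ao$ the subalgebra of
strictly local elements, $\Theta$ the parity automorphism and $\tau_x$ the
translations. A dynamics is a strongly continuous one-parameter group $\alpha_t$
of automorphisms of $\Al$. Its generator is denoted by $\delta$ and the domain of
the generator by $D(\delta)$. We keep the numbering of the assumptions in
\cite{AM}.

\medskip
(I) $\alpha_t\Theta=\Theta\alpha_t$ for all $t$.

(II) $\Ao\subset D(\delta)$.

(III) $\Ao$ is a core for $\delta$.

(IV) $\alpha_t\tau_x=\tau_x\alpha_t$ for all $t$ and $x$.
\medskip

Assumption (IV) implies (I). Under (II) and (IV) the dynamics has a unique
standard potential $\Phi$, and hence a mean energy $e(\omega)$. Let $s(\omega)$
be the mean entropy. We write $\KMS_\beta$ for the set of translation invariant
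$(\alpha_t,\beta)$-KMS states. We write $\Sol_\beta$ for the set of solutions of
the variational principle, that is, the maximizers of $s-\beta e$ among
translation invariant states. For $\beta=+\infty$, a KMS state means a ground
state and a solution means a minimizer of $e$. For $\beta=-\infty$, the same
definitions are applied to $\alpha_{-t}$ and $-e$.

The main theorem of Araki and Moriya says that, for real $\beta$,
\begin{align}
\KMS_\beta&\subset\Sol_\beta\quad\text{under (II) and (IV)},\label{eq:AM1}\\
\Sol_\beta&\subset\KMS_\beta\quad\text{under (II), (III) and (IV)}.\label{eq:AM2}
\end{align}
Recent work still uses it in this form. For example, Jak\v si\'c, Pillet and
Szczepanek \cite{JPS1,JPS2} work with those absolutely summable potentials for
which (III) holds, and quote \cite{AM} for the equivalence.

Assumption (III) enters for the following reason. The potential knows $\delta$
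only on $\Ao$. Accordingly, the argument of \cite{AM} gives the differential KMS
inequality only on $\Ao$, while the KMS condition requires it on all of
$D(\delta)$. We shall reach $D(\delta)$ by another route, on which the role of
(III) is taken by a conservation law.

\medskip
(V) $e(\omega\circ\alpha_t)=e(\omega)$ for all $t$ and all translation invariant
states $\omega$.
\medskip

Our results are the following three theorems.

\begin{thmA}
Under Assumptions {\rm(II)} and {\rm(IV)}, the following are equivalent.\\
{\rm(a)} $\KMS_\beta=\Sol_\beta$ for every $\beta\in[-\infty,+\infty]$.\\
{\rm(b)} For some $\beta\in[-\infty,+\infty]$ with $\beta\neq0$ there exists an
$(\alpha_t,\beta)$-KMS state, translation invariant or not.\\
{\rm(c)} Condition {\rm(V)} holds.
\end{thmA}

Since $\Sol_\beta$ is never empty, (b) is necessary for (\ref{eq:AM2}) at any
single $\beta\ne0$. Hence no weaker substitute for (III) is possible: the
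equivalence can fail only for a dynamics which has no KMS state other than the
trace.

A dynamics is called approximately inner if there are self-adjoint $K_n\in\Al$
such that $e^{itK_n}Ae^{-itK_n}\to\alpha_t(A)$ for each $A\in\Al$, uniformly for
bounded $t$. This includes thermodynamic limits of finite volume dynamics, along
any sequence of volumes and with any boundary terms.

\begin{thmB}
Under Assumptions {\rm(II)} and {\rm(IV)}, the equality $\KMS_\beta=\Sol_\beta$
holds for every $\beta\in[-\infty,+\infty]$ in each of the following cases.\\
{\rm(1)} The dynamics is approximately inner.\\
{\rm(2)} On $\Ao$, the generator is given by a sum $\Phi_1+\Phi_2$ of even
translation covariant potentials, where
$\sum_{X\ni0}\|\Phi_1(X)\|<\infty$, and where $\Phi_2$ is a standard potential
with $\Phi_2(X)=0$ for $|X|>k$, for some finite $k$.
\end{thmB}

In case (2), $\Phi_1$ need not be standard and $\Phi_2$ need not be absolutely
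summable. By the Trotter--Kato theorem, (III) implies that $\alpha_t$ is the limit
of its finite volume dynamics. Thus case (1) contains (\ref{eq:AM2}). The next
theorem shows that it is strictly more general.

\begin{thmC}
For the lattice $\Z$ with two Fermions at each site, there is a dynamics which
satisfies {\rm(II)} and {\rm(IV)}, is the limit of the finite volume dynamics of
its own standard potential, and does not satisfy {\rm(III)}.
\end{thmC}

The proof of Theorem A is divided into four steps:\\
(1) Automorphisms commuting with a sublattice of translations preserve $s$
(\S\ref{sec:entropy}).\\
(2) Existence of a KMS state $\Rightarrow$ (V) (\S\ref{subsec:KtoV}).\\
(3) (V) and the variational principle $\Rightarrow$ passivity
(\S\ref{subsec:passive}).\\
(4) Passivity in the presence of auxiliary two-level systems $\Rightarrow$ KMS
condition (\S\ref{subsec:aux}).

Step (3) is the place where (III) is avoided. We take a local unitary, repeat it
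periodically in space, and conjugate the resulting automorphism by $\alpha_t$.
Products of such automorphisms, taken at different times, keep the mean entropy
fixed, and (V) allows us to compute their effect on the mean energy. In this way
the variational principle gives information on the linear span of
$\bigcup_t\alpha_t(\Ao)$, which is always a core.

Passivity, its second order form, and the idea of deducing the KMS condition from
the passivity of a composite system are due to Pusz and Woronowicz \cite{PW}.
Step (2) uses the Gibbs condition as formulated in \cite{AM}. The comparison of
perturbed KMS functionals with local partition functions, on which that step
rests, goes back to \cite{A74}; see also \cite{HP}. For spin systems under more
restrictive hypotheses, the equivalence at zero temperature is due to Bratteli,
Kishimoto and Robinson \cite{BKR}.

We obtain two by-products. Conservation of the mean entropy by a dynamics was
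proved in \cite{LR} for potentials decaying exponentially in the number of bodies,
and in \cite[Theorem 3.1]{JPS1} under a power law decay in the diameter. The
introduction of \cite{JPS2} asks for which absolutely summable potentials
satisfying (III) it holds. By Theorem \ref{thm:entropy}, it holds for all of them.
Secondly, a potential as in Theorem B(2) admits at most one translation invariant
dynamics, with no assumption on the closure of its derivation
(Corollary \ref{cor:unique}).

We do not know whether (V) follows from (II) and (IV) alone. This question is
taken up in \S\ref{sec:discussion}.

\section{Lattice Systems}

\subsection{Notation and Known Results}

Every site of $\Z^\nu$ carries the same finite collection of Fermions and finite
spins. Either kind may be absent. The algebra $\Al(I)$ of a finite set $I$ is a
full matrix algebra of size $d^{|I|}$. The automorphism $\Theta$ changes the sign
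of creation and annihilation operators and fixes the spins. Even elements of
$\Al(I)$ commute with $\Al(I^c)$, for any $I\subset\Z^\nu$. The unique tracial
state is denoted by $\tau$.

We use the cubes and sublattices
\[
\La_n=\{-n+1,\dots,n\}^\nu,\qquad G_l=2l\,\Z^\nu .
\]
The sets $\La_l+x$, $x\in G_l$, form a partition of $\Z^\nu$. A state is called
periodic if it is $G_l$-invariant for some $l$. For sequences of operators or
numbers, $B_n\simeq B_n'$ means $\|B_n-B'_n\|/|\La_n|\to0$.

The following facts are taken from \cite{AM}, with the numbering of the arXiv
version. For their validity when spins and several Fermions share a site, see
\S1 and Remark 1 after Theorem 4.7 there.

\medskip\noindent
(P1) For every $I\subset\Z^\nu$ there is a $\tau$-preserving conditional
expectation $E_I$ of $\Al$ onto $\Al(I)$. It commutes with $\Theta$,
$E_IE_J=E_{I\cap J}$, and $E_J(A)\to A$ as $J\nearrow\Z^\nu$ (\S4.3).

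\medskip\noindent
(P2) Let $\PB$ be the set of translation covariant families of even self-adjoint
elements $\Phi(X)\in\Al(X)$, indexed by non-empty finite sets, such that
$E_J\Phi(X)=0$ unless $X\subset J$, and such that the norm limit over finite $J$
\[
H(I)=\lim_{J\nearrow\Z^\nu}\ \sum_{X\subset J,\ X\cap I\neq\emptyset}\Phi(X)
\]
exists for every finite $I$. These are the standard potentials. Each
$*$-derivation from $\Ao$ to $\Al$ commuting with $\Theta$ and the translations is
given on $\Al(I)$ by $i[H(I),\,\cdot\,]$ for a unique $\Phi\in\PB$
(Corollary 8.5). Under (II) and (IV) this applies to $\delta|_{\Ao}$
(Proposition 8.1). We put
\[
U(I)=E_IH(I)=\sum_{X\subset I}\Phi(X),\qquad W(I)=H(I)-U(I),
\]
and write $H_n,U_n,W_n$ when $I=\La_n$.

\medskip\noindent
(P3) We have $W_n\simeq0$ (Lemma 9.1). For $I=\{x_1,\dots,x_m\}$ (proof of
Lemma 8.6),
\begin{equation}\label{eq:Hsum}
H(I)=\sum_{j=1}^m E_{\{x_1,\dots,x_{j-1}\}^c}H(\{x_j\}).
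\end{equation}

\noindent
(P4) For any state $\omega$, the von Neumann entropy $S(\omega_I)$ of its
restriction to $\Al(I)$ is subadditive over disjoint sets (Corollary 10.2). Even
states of disjoint subsystems have a unique product extension, and its entropy is
additive (Theorem 11.2, Lemma 11.3). Translation invariant states are even
(\S4.1).

\medskip\noindent
(P5) For a periodic state the limits
\[
s(\omega)=\lim_n\frac{S(\omega_{\La_n})}{|\La_n|},\qquad
e(\omega)=\lim_n\frac{\omega(U_n)}{|\La_n|}
\]
exist. They do not change if $\omega$ is replaced by the translation invariant
state $\bar\omega$ obtained by averaging its translates (Lemma 11.5). For real
$\beta$, the set $\Sol_\beta$ is not empty (Theorem 11.7) and (\ref{eq:AM1}) holds
(Corollary 12.2).

\medskip
By (P5), a solution of the variational principle is optimal among all periodic
states. Under (IV) we have $\overline{\omega\circ\alpha_t}=\bar\omega\circ\alpha_t$,
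so Condition (V) also extends to periodic states.

\subsection{Energy per Site}

For $b\in\Al$ we put $M_n(b)=\sum_{x\in\La_n}\tau_x(b)$. Approximation of $b$ by
local elements gives
\begin{equation}\label{eq:Mlocal}
E_{\La_n}M_n(b)\simeq M_n(b).
\end{equation}

\begin{lem}\label{lem:h}
For $\Phi\in\PB$ there is a self-adjoint $h_\Phi\in\Al$ such that
$H_n\simeq M_n(h_\Phi)$. In particular, $e(\omega)=\omega(h_\Phi)$ for translation
invariant $\omega$.
\end{lem}

\begin{proof}
Order $\Z^\nu$ lexicographically and set $h_\Phi=E_{\{y:\,y\geq0\}}H(\{0\})$. Use
the same order in (\ref{eq:Hsum}) for $I=\La_n$. If $\La_r+x\subset\La_n$, the sets
$\{y\in\La_n:y<x\}^c$ and $\{y:y\ge x\}$ have the same intersection with
$\La_r+x$. By (P1), the term of (\ref{eq:Hsum}) belonging to $x$ then differs from
$\tau_x(h_\Phi)$ by at most $2\|H(\{0\})-E_{\La_r}H(\{0\})\|$. The other terms are
uniformly bounded, and there are $o(|\La_n|)$ of them. Let $n\to\infty$ and then
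$r\to\infty$.
\end{proof}

\section{Invariance of Mean Entropy}\label{sec:entropy}

No potential and no propagation estimate is needed in this section.

\begin{thm}\label{thm:entropy}
Let $\gamma$ be an automorphism of $\Al$ commuting with $\tau_x$ for all
$x\in G_l$. Then $s(\omega\circ\gamma)=s(\omega)$ for every $G_l$-invariant state
$\omega$.
\end{thm}

\begin{proof}
For a state $\psi$ and a finite set $I$, let $\rho\in\Al(I)$ be the density of
$\psi_I$ with respect to $\tau$, and put
\[
R_I(\psi)=\tau(\rho\log\rho)=|I|\log d-S(\psi_I).
\]
By (P4), $R_I(\psi)$ is superadditive over disjoint sets.

Let $\rho_n$ be the density of $\omega_{\La_n}$ and set
$\psi_n=\omega\circ E_{\La_n}\circ\gamma$. Since $\tau\circ\gamma=\tau$, we have
$\psi_n(A)=\tau(\gamma^{-1}(\rho_n)A)$. The density of $\psi_n$ on $\Al(J)$ is
therefore $E_J\gamma^{-1}(\rho_n)$. Jensen's inequality for the operator convex
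function $t\log t$ gives, for every finite $J$,
\begin{equation}\label{eq:Jensen}
R_J(\psi_n)\le\tau\bigl(\gamma^{-1}(\rho_n\log\rho_n)\bigr)=R_{\La_n}(\omega).
\end{equation}

Fix a multiple $m$ of $l$ and a number $\eta>0$. Choose $\eps>0$ such that two
states of $\Al(\La_m)$ at norm distance at most $2\eps$ have entropies differing
by at most $\eta$. As $\Al(\La_m)$ is finite dimensional, there is an $r$ with
\[
\|\gamma(A)-E_{\La_r}\gamma(A)\|\le\eps\|A\|\qquad(A\in\Al(\La_m)).
\]
Let $x\in G_m$ satisfy $\La_r+x\subset\La_n$. Then $E_{\La_n}$ fixes
$\tau_xE_{\La_r}\gamma(A)$. Hence
\[
|\psi_n(\tau_xA)-\omega(\gamma(A))|
=|\omega(E_{\La_n}\tau_x\gamma(A)-\tau_x\gamma(A))|\le2\eps\|A\|,
\]
and so $R_{\La_m+x}(\psi_n)\ge R_{\La_m}(\omega\circ\gamma)-\eta$. The cubes
$\La_m+x$ obtained in this way are disjoint, and their number is
$(1+o(1))|\La_n|/|\La_m|$. Apply (\ref{eq:Jensen}) to their union, use
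superadditivity, and let $n\to\infty$. We get
\[
\log d-s(\omega)\ \ge\ \frac{R_{\La_m}(\omega\circ\gamma)-\eta}{|\La_m|}.
\]
Letting $\eta\to0$ and $m\to\infty$ yields $s(\omega\circ\gamma)\ge s(\omega)$. The
same inequality for $\gamma^{-1}$ and $\omega\circ\gamma$ completes the proof.
\end{proof}

\section{Conservation of Mean Energy}

Assumptions (II) and (IV) are in force in this section and the next. We derive (V)
first from the existence of a KMS state, and then from conditions on the
potential.

\subsection{Free Energy of a Perturbation}

Let $0<\beta\le\infty$. For self-adjoint $B\in\Al$ define
\[
f(B)=-\beta^{-1}\log\tau(e^{-\beta B})\quad(\beta<\infty),\qquad
f(B)=\min\spec B\quad(\beta=\infty).
\]
The function $f$ is invariant under automorphisms and satisfies
$|f(B)-f(B')|\le\|B-B'\|$. For $B\in\Al(I)$, with the convention $\infty^{-1}=0$,
\begin{equation}\label{eq:fmin}
f(B)\le\min\spec B+\beta^{-1}|I|\log d .
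\end{equation}

\begin{lem}\label{lem:F}
Suppose that an $(\alpha_t,\beta)$-KMS state $\psi$ exists. Then there is a real
function $F$ on the self-adjoint part of $\Al$ with the following properties.\\
{\rm(F1)} $|F(B)-F(B')|\le\|B-B'\|$.\\
{\rm(F2)} $F(\alpha_t(B))=F(B)$.\\
{\rm(F3)} $F(B-H(I))=F(-H(I))+f(B)$ if $I$ is finite and $B\in\Al(I)$.
\end{lem}

\begin{proof}
We identify $\Al$ with its image in the GNS representation of $\psi$, whose cyclic
vector is $\Omega$.

(Case 1) $\beta<\infty$. Let $\Delta$ be the modular operator, and let
$\psi^B=(\Omega^B,\,\cdot\;\Omega^B)$ be Araki's unnormalized perturbed
functional. In finite dimensions its density is $e^{\log\rho_\psi+B}$. The
following properties are standard (\cite{A73a,A73b}, \cite[\S7.1]{AM}). For a
faithful normal positive functional $\chi$,
\[
(\chi^{B})^{B'}=\chi^{B+B'},\qquad \chi^B(1)\le e^{\|B\|}\chi(1),
\]
and $\chi^B(1)=\chi(e^B)$ if $B$ is in the centralizer of $\chi$. Put
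\[
F(B)=-\beta^{-1}\log\psi^{-\beta B}(1).
\]
The two displayed properties give (F1). We have
$\alpha_{-\beta t}(B)=\Delta^{it}B\Delta^{-it}$, so the series defining
$\Omega^B$ shows that $\Omega^{\alpha_{-\beta t}(B)}=\Delta^{it}\Omega^B$. This
gives (F2).

By \cite[Theorem 7.5, Lemma 7.2]{AM}, which require only (I) and (II), the algebra
$\Al(I)$ lies in the centralizer of $\chi=\psi^{\beta H(I)}$. In particular
$\chi=\chi(1)\tau$ on $\Al(I)$. For $B\in\Al(I)$ it follows that
\[
\psi^{-\beta(B-H(I))}(1)=\chi(e^{-\beta B})=\chi(1)\,\tau(e^{-\beta B}),
\]
which is (F3).

(Case 2) $\beta=\infty$. The dynamics is implemented by $e^{itK}$, where $K\ge0$
and $K\Omega=0$ \cite[Proposition 5.3.19]{BR}. Put
\begin{equation}\label{eq:Fground}
F(B)=\inf\spec(K+B).
\end{equation}
Then (F1) and (F2) are clear. The derivation $\delta-i[H(I),\,\cdot\,]$ vanishes on
$\Al(I)$, so the group generated by $K-H(I)$ commutes with $\Al(I)$. Write the
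Hilbert space as a tensor product in which $\Al(I)$ is the full algebra of the
first factor. Then $K-H(I)$ acts on the second factor and $B$ on the first. The
infima of their spectra add, and this is (F3).
\end{proof}

\subsection{Conservation from Existence of a KMS State}\label{subsec:KtoV}

\begin{pro}\label{pro:KtoV}
If an $(\alpha_t,\beta)$-KMS state exists for some $0<\beta\le\infty$, then
{\rm(V)} holds.
\end{pro}

\begin{proof}
By (\ref{eq:Mlocal}), (F1) and (F3), every self-adjoint $b\in\Al$ satisfies
\begin{equation}\label{eq:Ff}
F(M_n(b)-H_n)-F(-H_n)\simeq f(M_n(b)).
\end{equation}
Fix $t$ and put $g=h_\Phi-\alpha_t(h_\Phi)$. By (IV) and Lemma \ref{lem:h},
$\alpha_t(H_n)\simeq H_n-M_n(g)$. Therefore
\[
\alpha_t\bigl(M_n(\alpha_{-t}b)-H_n\bigr)\simeq M_n(b+g)-H_n .
\]
Apply $F$ to both sides, and use (F1), (F2) and (\ref{eq:Ff}). The result is
\[
f(M_n(b+g))\simeq f(M_n(\alpha_{-t}b))=f(M_n(b)).
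\]
We take for $b$ the integer multiples of $g$. Since $f(0)=0$, induction in both
directions gives $f(M_n(jg))\simeq0$ for each $j\in\Z$.

Let $\omega$ be translation invariant. By (\ref{eq:Mlocal}) and (\ref{eq:fmin}),
\[
j\,\omega(g)\,|\La_n|\ \ge\ \min\spec M_n(jg)\ \ge\
-\beta^{-1}|\La_n|\log d-o(|\La_n|).
\]
Thus $j\,\omega(g)\ge-\beta^{-1}\log d$ for all $j\in\Z$. This forces
$\omega(g)=0$, which is (V).
\end{proof}

The same function $F$ gives the analogue of (\ref{eq:AM1}) at zero temperature.

\begin{pro}\label{pro:ground}
$\KMS_\infty\subset\Sol_\infty$.
\end{pro}

\begin{proof}
Let $\psi\in\KMS_\infty$ and define $F$ by (\ref{eq:Fground}). Then $F(0)=0$ and
$F(B)\le\psi(B)$. By (F3) with $B=U_n$, and by (F1),
\[
\psi(H_n)\le-F(-H_n)=\min\spec U_n-F(-W_n)\le\omega(U_n)+\|W_n\|
\]
for any state $\omega$. For translation invariant $\omega$, (P3) now gives
$e(\psi)\le e(\omega)$.
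\end{proof}

\subsection{Conservation from Conditions on the Potential}

We put $\partial_xB=B-E_{\{x\}^c}B$.

\begin{lem}\label{lem:comm}
{\rm(1)} If $X$ is finite, $A\in\Al(X)$ and $B\in\Al$ is even, then
\[
\|[A,B]\|\le2\|A\|\sum_{x\in X}\|\partial_xB\| .
\]
{\rm(2)} Let $J$ be finite, $A=\sum_{X\subset J}A(X)$ and $B=\sum_{X\subset J}B(X)$.
Assume that $A(X)$ and $B(X)$ are even elements of $\Al(X)$, annihilated by $E_S$
unless $X\subset S$. Put $\widehat A=\sum2^{|X|}A(X)$ and
$\widehat B=\sum2^{|X|}B(X)$. Then
\[
\|[A,B]\|\le\frac12\sum_{x\in J}\|\partial_x\widehat A\|\,\|\partial_x\widehat B\| .
\]
\end{lem}

\begin{proof}
(1) The even element $E_{X^c}B$ commutes with $A$. Since $E_{X^c}$ is the product
of the contractions $E_{\{x\}^c}$, $x\in X$, we have
$\|B-E_{X^c}B\|\le\sum_{x\in X}\|\partial_xB\|$.

(2) Consider the polynomial $C(r)=\sum_{X,Y}r^{|X\cap Y|}[A(X),B(Y)]$. It satisfies
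$C(0)=0$ and $C(1)=[A,B]$. Given $0\le r\le1$, choose random sets $S,S'\subset J$
as follows. Independently of the others, each site lies in both sets with
probability $r/4$, in neither with probability $r/4$, in $S$ only with probability
$1/2-r/4$, and in $S'$ only with probability $1/2-r/4$. If $x\in X\cap Y$, the
probability that $X\subset S\cup\{x\}$ and $Y\subset S'\cup\{x\}$ is
\[
2^{-|X\triangle Y|}(r/4)^{|X\cap Y|-1}=4\cdot2^{-|X|-|Y|}\,r^{|X\cap Y|-1}.
\]
Since $\partial_x$ retains exactly the terms whose index set contains $x$,
\[
C'(r)=\frac14\sum_{x\in J}\mathbb E\,
\bigl[E_{S\cup\{x\}}\partial_x\widehat A,\ E_{S'\cup\{x\}}\partial_x\widehat B\bigr].
\]
Take norms and integrate over $0\le r\le 1$.
\end{proof}

\begin{pro}\label{pro:potV}
In case {\rm(2)} of Theorem B, Condition {\rm(V)} holds.
\end{pro}

\begin{proof}
\step1 We show that $\Phi_3(X)=2^{|X|}\Phi_2(X)$ belongs to $\PB$. Only the
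convergence in (P2) is in question. Let $S$ contain each site independently with
probability $r$. Averaging $E_S$ multiplies $\Phi_2(X)$ by $r^{|X|}$. Hence, for
sums over any finite family of sets,
\[
\Bigl\|\sum r^{|X|}\Phi_2(X)\Bigr\|\le\Bigl\|\sum\Phi_2(X)\Bigr\|.
\]
By Lagrange interpolation there are $r_0,\dots,r_k\in[0,1]$ and real $c_i$ with
$2^j=\sum_ic_ir_i^j$ for $0\le j\le k$. Thus
$\|\sum\Phi_3(X)\|\le(\sum_i|c_i|)\,\|\sum\Phi_2(X)\|$, and the Cauchy property
passes from $\Phi_2$ to $\Phi_3$.

\step2 Let $H^j,U_n^j,W_n^j$ be the energies of $\Phi_j$, defined by the sums in
(P2). For $x\in\La_n$ put
\[
q_{n,x}^1=\sum_{X\ni x,\ X\not\subset\La_n}\|\Phi_1(X)\|,\qquad
q^j_{n,x}=\|H^j(\{x\})-E_{\La_n}H^j(\{x\})\|\quad(j=2,3).
\]
These numbers are uniformly bounded. They tend to zero, uniformly, as the distance
from $x$ to $\La_n^c$ grows. Hence $\sum_{x\in\La_n}q^j_{n,x}\simeq0$. For
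$x\in\La_n$ and $j=2,3$ we have
\[
\|\partial_xW^1_n\|\le2q^1_{n,x},\qquad\|\partial_xW_n^j\|=q^j_{n,x},\qquad
\|\partial_xU^j_n\|\le\|H^j(\{0\})\|,
\]
while $\partial_xU_n^j=0$ for $x\notin\La_n$. Lemma \ref{lem:comm}(1), applied to
each term $\Phi_1(X)$, gives
\begin{align*}
\|[U^1_n,W^1_n+W^2_n]\|&\le2\sum_{X\ni0}\|\Phi_1(X)\|
\sum_{x\in\La_n}(2q^1_{n,x}+q^2_{n,x}),\\
\|[W^1_n,U^2_n]\|&\le2\|H^2(\{0\})\|\sum_{x\in\La_n}q^1_{n,x}.
\end{align*}
Lemma \ref{lem:comm}(2), applied to $U_n^2$ and $E_JW_n^2$ with $J\nearrow\Z^\nu$,
gives
\[
\|[U_n^2,W_n^2]\|\le\tfrac12\|H^3(\{0\})\|\sum_{x\in\La_n}q^3_{n,x}.
\]

\step3 Put $U'_n=U^1_n+U^2_n$ and $W_n'=W^1_n+W^2_n$. By Step 2,
$\delta(U_n')=i[W_n',U_n']\simeq0$. Hence $\alpha_t(U'_n)\simeq U'_n$ for each $t$.

Both $U'_n+W'_n$ and $H_n$ implement $\delta$ on $\Al(\La_n)$. The image of their
difference under $E_{\La_n}$ is thus central in $\Al(\La_n)$, that is, a scalar.
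Moreover $W_n'\simeq0$, by (P3) and $\|W^1_n\|\le\sum_xq^1_{n,x}$. It follows that
$\alpha_t(U_n)\simeq U_n$, and (V) is proved.
\end{proof}

\begin{rem}
For $\Phi_2=0$ and under (III), this is the conservation law of Jak\v si\'c, Pillet
and Tauber \cite[Theorem 2.8]{JPT}, in the generality noted in \cite{JPS1}. What
we need is that it requires no core.
\end{rem}

\section{KMS Condition from Variational Principle}

In this section we assume (V), in addition to (II) and (IV), and we let
$0<\beta\le\infty$.

\subsection{Periodic Operations}

For a unitary $u\in D(\delta)$ put
\[
\theta_u(A)=u^*Au,\qquad w(u)=-iu^*\delta(u).
\]
The element $w(u)$ is the work associated with $u$ in \cite{PW}. For $u\in\Al(I)$ it
equals $u^*H(I)u-H(I)$. We have $w(\alpha_tu)=\alpha_t(w(u))$, and the Leibniz rule
gives
\begin{equation}\label{eq:cocycle}
w(u_k\cdots u_1)=\sum_{j=1}^k\theta_{u_1}\cdots\theta_{u_{j-1}}\bigl(w(u_j)\bigr).
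\end{equation}

Let $v\in\Al(\La_l)$ be an even unitary. When $n$ is an odd multiple of $l$, the
cube $\La_n$ is the union of the cells $\La_l+x$, $x\in G_l\cap\La_n$. Let $V_n$ be
the product of the commuting unitaries $\tau_x(v)$ over these $x$. There is a
unique automorphism $\theta_{v,l}$ of $\Al$ which agrees with $\theta_{V_n}$ on
$\Al(\La_n)$ for all such $n$. It commutes with the translations in $G_l$. It
agrees with $\theta_v$ on $\Al(\La_l)$, so for fixed $v$
\begin{equation}\label{eq:thetalim}
\lim_{l\to\infty}\theta_{v,l}(A)=\theta_v(A)\qquad(A\in\Al).
\end{equation}

\begin{lem}\label{lem:work}
Let $u=\alpha_t(v)$ and $\gamma=\alpha_t\theta_{v,l}\alpha_{-t}$. For every
$G_l$-invariant state $\omega$,
\[
\Bigl|\,|\La_l|\bigl(e(\omega\circ\gamma)-e(\omega)\bigr)-\omega(w(u))\Bigr|
\le2\|w(v)-E_{\La_l}w(v)\| .
\]
\end{lem}

\begin{proof}
Denote the right-hand side by $\eps$, and first let $t=0$. By (\ref{eq:cocycle}),
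\[
w(V_n)=\sum_{x\in G_l\cap\La_n}Y_x^*\,\tau_x(w(v))\,Y_x,
\]
where $Y_x$ is a product of some of the $\tau_y(v)$ with $y\ne x$. Being even and
localized outside $\La_l+x$, it commutes with $\tau_x(E_{\La_l}w(v))$. Each summand
is therefore within $\eps$ of $\tau_x(w(v))$. On the other hand, (P3) gives
\[
w(V_n)=V_n^*H_nV_n-H_n\simeq\theta_{v,l}(U_n)-U_n .
\]
Apply $\omega$, divide by the number $|\La_n|/|\La_l|$ of summands, and let
$n\to\infty$. This proves the case $t=0$.

For general $t$, put $\omega'=\omega\circ\alpha_t$. Using (V) twice, we obtain
\[
e(\omega\circ\gamma)-e(\omega)=e(\omega'\circ\theta_{v,l})-e(\omega').
\]
Since $\omega(w(u))=\omega'(w(v))$, the first case applies.
\end{proof}

\subsection{Passivity}\label{subsec:passive}

\begin{pro}\label{pro:passive}
Every $\vp\in\Sol_\beta$ is $\alpha_t$-invariant and satisfies
\begin{equation}\label{eq:passive}
-i\vp(X\delta X)\ge0
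\end{equation}
for all even self-adjoint $X\in D(\delta)$.
\end{pro}

\begin{proof}
\step1 Let $u_j=\alpha_{t_j}(v_j)$, $1\le j\le k$, where the $v_j$ are even
unitaries in $\Ao$. We claim that
\begin{equation}\label{eq:word}
\vp\bigl(w(u_k\cdots u_1)\bigr)\ge0 .
\end{equation}
For large $l$ put $\gamma_j=\alpha_{t_j}\theta_{v_j,l}\alpha_{-t_j}$ and
$\omega_j=\vp\circ\gamma_1\cdots\gamma_j$, with $\omega_0=\vp$. These states are
$G_l$-invariant. Theorem \ref{thm:entropy} gives $s(\omega_k)=s(\vp)$. As $\vp$ is
optimal among periodic states, $e(\omega_k)\ge e(\vp)$. The bound in
Lemma \ref{lem:work} does not depend on the state, and it tends to zero as
$l\to\infty$. Hence
\[
0\le|\La_l|\sum_{j=1}^k\bigl(e(\omega_j)-e(\omega_{j-1})\bigr)
=\sum_{j=1}^k\vp\bigl(\gamma_1\cdots\gamma_{j-1}(w(u_j))\bigr)+o(1).
\]
By (\ref{eq:thetalim}), $\gamma_j\to\theta_{u_j}$ pointwise in norm. Now
(\ref{eq:word}) follows from (\ref{eq:cocycle}).

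\step2 Let $X=\sum_{j=1}^kX_j$, where $X_j=\alpha_{t_j}(Y_j)$ and the $Y_j\in\Ao$
are even and self-adjoint. Step 1 applies to $u(r)=e^{irX_k}\cdots e^{irX_1}$ for
every real $r$. In the Banach algebra $D(\delta)$, with norm $\|A\|+\|\delta A\|$,
we have $u(r)=1+irX+r^2Q+O(r^3)$ for some $Q\in D(\delta)$. Consequently
\begin{equation}\label{eq:expand}
0\le\vp(w(u(r)))=r\vp(\delta X)-ir^2\vp(\delta Q)-ir^2\vp(X\delta X)+O(r^3).
\end{equation}
The linear term must vanish. For $k=1$ this says that $\vp(\alpha_tY_1)$ is
constant in $t$. Since $\vp$ is even and $\alpha_t$ commutes with $\Theta$, the
state $\vp$ is $\alpha_t$-invariant. In particular $\vp(\delta Q)=0$, and
(\ref{eq:expand}) yields (\ref{eq:passive}) for our $X$.

\step3 The linear span of $\bigcup_t\alpha_t(\Ao)$ is dense, invariant under
$\alpha_t$ and contained in $D(\delta)$. It is therefore a core for $\delta$
\cite[Corollary 3.1.7]{BR}. Taking the even self-adjoint part is continuous in the
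graph norm, and it maps this span into the set of elements treated in Step 2.
Hence (\ref{eq:passive}) holds for all even self-adjoint $X\in D(\delta)$.
\end{proof}

\subsection{Auxiliary Two-Level Systems}\label{subsec:aux}

The inequality (\ref{eq:passive}) does not involve $\beta$. To recover the
temperature, we apply it to a larger lattice system.

\begin{lem}\label{lem:aux}
Let $\vp\in\Sol_\beta$ and $A\in D(\delta)$. If $\beta=\infty$, then
$-i\vp(A^*\delta A)\ge0$. If $\beta<\infty$, then for every $\lambda\in\R$
\begin{equation}\label{eq:aux}
-i\vp(A^*\delta A)+\lambda\vp(A^*A)
+e^{-\beta\lambda}\bigl\{-i\vp(A\,\delta A^*)-\lambda\vp(AA^*)\bigr\}\ge0 .
\end{equation}
\end{lem}

\begin{proof}
As $\vp$ is even, the terms which mix the even and odd parts of $A$ vanish. We may
thus assume that $A$ is even or odd. Add at each site $x$ an operator $b_x$ with
$b_x^2=0$ and $b_xb_x^*+b_x^*b_x=1$. We take it to be the annihilation operator of
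a new Fermion if $A$ is odd, and the lowering operator of a new spin $1/2$ if $A$
is even. Put $p=(1+e^{\beta\lambda})^{-1}$ if $\beta<\infty$, and put $\lambda=p=0$
if $\beta=\infty$.

By (I), $\alpha_t$ extends to a dynamics $\tilde\alpha_t$ of the enlarged system
with $\tilde\alpha_t(b_x)=e^{-i\lambda t}b_x$. It satisfies (II) and (IV). Its
standard potential is obtained by adding $\lambda(b_x^*b_x-\frac12)$ to
$\Phi(\{x\})$. For a translation invariant state $\omega$ of the enlarged system,
\[
\tilde e(\omega)=e(\omega|_{\Al})+\lambda\bigl(\omega(b_0^*b_0)-\tfrac12\bigr).
\]
Hence $\tilde\alpha_t$ satisfies (V).

Let $\tilde\vp$ be the product of $\vp$ with the states of the new two-level
systems in which $b_x$ has expectation $0$ and $b_x^*b_x$ has expectation $p$. We
claim that $\tilde\vp$ solves the variational principle of the enlarged system. For
$\beta=\infty$ this is clear. For $\beta<\infty$, let $\omega^0$ be the restriction
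of $\omega$ to the algebra of $b_0$. We apply (P4) with the new degrees of freedom
regarded as separate sites, and obtain
\[
\tilde s(\omega)-\beta\tilde e(\omega)\le
\bigl\{s(\omega|_\Al)-\beta e(\omega|_\Al)\bigr\}
+\bigl\{S(\omega^0)-\beta\lambda\,\omega^0(b_0^*b_0-\tfrac12)\bigr\}.
\]
For $\omega=\tilde\vp$ equality holds and both braces are maximal. This proves the
claim.

Write $b=b_0$. Proposition \ref{pro:passive} applies to $\tilde\vp$ and to the even
self-adjoint element $X=b^*A+A^*b$. We have
\begin{align*}
\tilde\delta X&=b^*(\delta A+i\lambda A)+(\delta A^*-i\lambda A^*)b,\\
X\tilde\delta X&=bb^*\,A^*(\delta A+i\lambda A)+b^*b\,A(\delta A^*-i\lambda A^*).
\end{align*}
Apply $-i\tilde\vp$ and divide by $1-p$. Since $p/(1-p)$ equals $e^{-\beta\lambda}$
for finite $\beta$ and $0$ for $\beta=\infty$, both assertions follow.
\end{proof}

\begin{thm}\label{thm:VtoK}
Under {\rm(II)}, {\rm(IV)} and {\rm(V)}, we have $\Sol_\beta\subset\KMS_\beta$ for
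$0<\beta\le\infty$.
\end{thm}

\begin{proof}
For $\beta=\infty$, the inequality of Lemma \ref{lem:aux} is the definition of a
ground state. Let $\beta<\infty$, $\vp\in\Sol_\beta$ and $A\in D(\delta)$. Since
$\vp$ is $\alpha_t$-invariant, there are finite positive measures $\mu_A$ and
$\mu'_A$ on $\R$, with finite second moments, such that
\[
\vp(A^*\alpha_t(A))=\int e^{itz}\,d\mu_A(z),\qquad
\vp(\alpha_t(A)A^*)=\int e^{itz}\,d\mu'_A(z).
\]
Then $-i\vp(A^*\delta A)=\int z\,d\mu_A$ and
$-i\vp(A\,\delta A^*)=i\vp(\delta(A)A^*)=-\int z\,d\mu_A'$. Thus (\ref{eq:aux})
reads
\[
\int(z+\lambda)\,\bigl(d\mu_A-e^{-\beta\lambda}d\mu'_A\bigr)\ge0 .
\]
Replace $A$ by $\int g(t)\alpha_t(A)\,dt$, where $\hat g(z)=\int g(t)e^{itz}dt$ is
an arbitrary smooth function of compact support. Both measures get multiplied by
$|\hat g|^2$. It follows that $(z+\lambda)(d\mu_A-e^{-\beta\lambda}d\mu_A')$ is a
positive measure.

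Let $\rho$ and $\rho'$ be the densities of $\mu_A$ and $\mu_A'$ with respect to
their sum. For almost every $z$,
\[
(z+\lambda)\bigl(\rho(z)-e^{-\beta\lambda}\rho'(z)\bigr)\ge0
\qquad\text{for all rational }\lambda .
\]
Letting $\lambda$ tend to $-z$ from above and from below, we find
$\rho(z)=e^{\beta z}\rho'(z)$. Hence $d\mu'_A=e^{-\beta z}d\mu_A$. If $A$ is entire
analytic for $\alpha_t$, this gives
\[
\vp(A^*\alpha_{i\beta}(A))=\int e^{-\beta z}d\mu_A(z)=\vp(AA^*).
\]
By polarization, $\vp(A^*\alpha_{i\beta}(B))=\vp(BA^*)$ for all entire analytic $A$
and $B$. This is the KMS condition.
\end{proof}

\section{Equivalence Theorems}

\begin{proof}[Proof of Theorem A]
Replacing $\alpha_t$ by $\alpha_{-t}$ changes the signs of $\Phi$ and $\beta$ and
does not affect (V). So it is enough to treat $\beta\ge0$.

Since $\Sol_1\neq\emptyset$, (a) implies (b). By Proposition \ref{pro:KtoV}, (b)
implies (c). Assume (c). For $0<\beta\le\infty$, Theorem \ref{thm:VtoK} gives
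$\Sol_\beta\subset\KMS_\beta$, and the opposite inclusion is (\ref{eq:AM1}) or
Proposition \ref{pro:ground}. For $\beta=0$ both sets equal $\{\tau\}$. Indeed,
$s(\vp)=\log d$ and subadditivity force $S(\vp_{\La_n})=|\La_n|\log d$ for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem B]
An approximately inner dynamics of a unital $C^*$-algebra has a ground state, by a
theorem of Powers and Sakai \cite{PS}. Thus (b) holds in case (1). In case (2),
Proposition \ref{pro:potV} gives (c).
\end{proof}

\begin{cor}\label{cor:unique}
Two dynamics which satisfy {\rm(II)}, {\rm(IV)} and {\rm(V)}, and whose generators
agree on $\Ao$, are equal. In particular, the derivation of a potential as in
Theorem B{\rm(2)} extends to the generator of at most one translation invariant
dynamics.
\end{cor}

\begin{proof}
The two dynamics have the same set $\Sol_1$. By Theorem A, a state $\vp\in\Sol_1$ is
a KMS state for both. In the GNS representation of $\vp$, both are therefore given
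by the modular group with time reversed. This representation is faithful, since
$\Al$ is simple. The last assertion follows from Proposition \ref{pro:potV}.
\end{proof}

\section{A Dynamics without the Core Property}

We prove Theorem C. Let $\nu=1$, and let $a_x$ and $c_x$ be the two annihilation
operators at the site $x$. As in the Falicov--Kimball model, the occupation numbers
$n_x=a_x^*a_x$ will be conserved, and their configuration $m$ will determine a
one-particle Hamiltonian $h(m)$ for the $c$-particles. We exploit the familiar fact
that a form core need not be an operator core. This will happen for one special
configuration $m_*$, which is recognized locally by markers, as in symbolic
dynamics.

\subsection{Markers}

Let $\M=\{0,1\}^{\Z}$ and $(\sigma_xm)(y)=m(y+x)$. Let $m_*$ be the indicator
function of $\{1,2,4,8,\dots\}$. For a positive integer $D$ put $R=2^{2D}$. Let
$N(m)$ be the number of points of $[-2R,2R]$ at which $m$ and $m_*$ differ, and
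define
\[
g(m)=\max\{0,\ 1-N(m)/D\}.
\]

\begin{lem}\label{lem:marker}
{\rm(1)} $g(m_*)=1$, and $g(\sigma_xm_*)=0$ for $x\ne0$.\\
{\rm(2)} For any $m$, distinct points of $\{x:g(\sigma_xm)>0\}$ are more than $R$
apart.\\
{\rm(3)} If $m$ and $m'$ differ at one site only, then
$\sum_x|g(\sigma_xm)-g(\sigma_xm')|\le8/D$.
\end{lem}

\begin{proof}
An integer $x\ne0$ is a difference of two powers of $2$ in at most one way. Among
the $2D+1$ powers $z$ of $2$ in $[1,R]$, at least $2D$ therefore satisfy
$m_*(z+x)=0$. This proves (1).

Let $0<|x|\le R$. For each such $z$, the value $m(z+x)$ differs either from
$m_*(z+x)=0$ or from $m_*(z)=1$. Hence $N(m)+N(\sigma_xm)\ge2D$, so $g(m)$ and
$g(\sigma_xm)$ cannot both be positive. This proves (2).

In (3), a non-zero term has $x$ within $2R$ of the site concerned. By (2) there are
at most eight such terms, and each is at most $1/D$.
\end{proof}

\subsection{One-Particle Hamiltonians}

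Let $\hh=\ell^2(\Z)$, with the shift $(T\xi)(y)=\xi(y-1)$. Let $\hh_\circ$ be the
subspace of finitely supported vectors. We make the following choices in turn.

Put $\kappa_0=0$ and $\kappa_j=2^{-j-3}$ for $j\ge1$. Define real numbers $\phi_j$ by
$\phi_0=0$, $\phi_1=1$ and
\begin{equation}\label{eq:rec}
\kappa_{j-1}\phi_{j-1}+\phi_j+\kappa_j\phi_{j+1}=0\qquad(j\ge1).
\end{equation}
Choose $\lambda_j\ge1$ with $\sum_{j\ge1}\phi_j^2/\lambda_j<\infty$. Put $J_0=0$ and
$J_j=\kappa_j(\lambda_j\lambda_{j+1})^{1/2}$.

Choose disjoint open arcs of the unit circle, of lengths $2\pi p_j^2$ with $p_j>0$,
so short that
\begin{equation}\label{eq:arcs}
\sum_{j\ge1}(\lambda_j+J_{j-1}+J_j)\,p_j<\infty .
\end{equation}
Let $P_j$ be the spectral projection of $T$ for the $j$-th arc. Then
$\|P_j\xi\|\le p_j\|\xi\|_{\ell^1}$. Put
\[
h_0=1+\sum_{j\ge1}(\lambda_j-1)P_j .
\]
This is a self-adjoint operator, $h_0\ge1$, and its domain contains $\hh_\circ$.
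Choose unit vectors $f_j\in P_j\hh$ with smooth Fourier transforms.

Finally, choose $D_j$ so large that $\sum_jJ_j/D_j<\infty$ and that, with
$R_j=2^{2D_j}$,
\[
\sum_{|x|>R_j}|(f_i,T^xf_i)|\le1\qquad(i=j,\ j+1).
\]
Let $g_j$ be the function $g$ for $D=D_j$, and define
\[
B_j(m)=\sum_xg_j(\sigma_xm)\,|T^xf_j\rangle\langle T^xf_{j+1}|,\qquad
k(m)=\sum_{j\ge1}\kappa_j\bigl(B_j(m)+B_j(m)^*\bigr).
\]
By Lemma \ref{lem:marker}(2) and the Schur test, the two families of vectors
occurring in $B_j(m)$ with non-zero coefficient have Gram matrices of norm at most
$2$. Hence $\|B_j(m)\|\le2$ and $\|k(m)\|\le1/2$. Also $B_j(m)=P_jB_j(m)P_{j+1}$.
Since the $f_j$ are summable, the series for $B_j(m)\xi$ and $B_j(m)^*\xi$ converge
uniformly in $m$ when $\xi\in\hh_\circ$. Thus $B_j$, $B_j^*$ and $k$ are strongly
continuous in $m$. The same is then true of
\[
r(m)=h_0^{-1/2}(1+k(m))^{-1}h_0^{-1/2}.
\]
This operator is injective and $0\le r(m)\le2$. We define the self-adjoint operator
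$h(m)=r(m)^{-1}$. By construction,
\begin{equation}\label{eq:cov}
T^xh(\sigma_xm)T^{-x}=h(m).
\end{equation}
We write $m^{y,0}$ and $m^{y,1}$ for $m$ with its value at $y$ set to $0$ and to $1$.

\begin{lem}\label{lem:one}
{\rm(1)} Each $\xi\in\hh_\circ$ is in the domain of $h(m)$, and $h(m)\xi$ is
continuous in $m$.\\
{\rm(2)} On $\hh_\circ$, $h(m^{y,0})-h(m^{y,1})$ agrees with a trace class operator
$z_y(m)$, which is continuous in $m$ for the trace norm.\\
{\rm(3)} There is a vector $\zeta\neq0$ orthogonal to $h(m_*)\hh_\circ$.
\end{lem}

\begin{proof}
(1) By (\ref{eq:arcs}), the series
\begin{equation}\label{eq:hxi}
\eta=h_0\xi+\sum_jJ_j\bigl(B_j(m)+B_j(m)^*\bigr)\xi
\end{equation}
converges uniformly in $m$. We have $h_0^{-1/2}\eta=(1+k(m))h_0^{1/2}\xi$, that is,
$r(m)\eta=\xi$. Hence $h(m)\xi=\eta$.

(2) The difference $B_j(m^{y,0})-B_j(m^{y,1})$ depends on finitely many coordinates
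of $m$. Its trace norm is at most $8/D_j$, by Lemma \ref{lem:marker}(3). Now use
(\ref{eq:hxi}) and $\sum_jJ_j/D_j<\infty$.

(3) Put $\zeta_0=0$, $\zeta_j=\lambda_j^{-1/2}\phi_j$ and
$\zeta=\sum_{j\ge1}\zeta_jf_j$. By Lemma \ref{lem:marker}(1),
$B_j(m_*)=|f_j\rangle\langle f_{j+1}|$. For $\xi\in\hh_\circ$ we therefore have
\[
(\zeta,h(m_*)\xi)=\sum_{j\ge1}
\bigl(J_{j-1}\zeta_{j-1}+\lambda_j\zeta_j+J_j\zeta_{j+1}\bigr)(f_j,\xi),
\]
the rearrangement being justified by (\ref{eq:arcs}). Each coefficient is
$\lambda_j^{1/2}$ times the left-hand side of (\ref{eq:rec}), and so it vanishes.
\end{proof}

Let $Q_n$ be the projection onto $\ell^2(\La_n)$. Let $k_n(m)$ be the average of
$k(m)$ over the coordinates of $m$ outside $\La_n$, for the uniform product measure.
Let $h_n(m)$ be the same average of $Q_nh(m)Q_n$.

\begin{lem}\label{lem:conv}
For $\xi\in\hh$, $e^{ith_n(m)}\xi\to e^{ith(m)}\xi$, uniformly for $m\in\M$ and
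bounded $t$.
\end{lem}

\begin{proof}
By compactness it suffices to show that $e^{it_nh_n(m_n)}\to e^{ith(m)}$ strongly
whenever $m_n\to m$ and $t_n\to t$. In this situation $k_n(m_n)\to k(m)$ strongly.

Let $\Pi_n$ be the projection onto $h_0^{1/2}Q_n\hh$. Then $\Pi_n\to1$ strongly.
Indeed, if a vector is orthogonal to $h_0^{1/2}\hh_\circ$, the product of its Fourier
transform with the symbol of $h_0^{1/2}$ is an integrable function with vanishing
Fourier coefficients.

For $\xi,\xi'\in Q_n\hh$ we have
\[
(\xi',h_n(m_n)\xi)=\bigl(h_0^{1/2}\xi',(1+k_n(m_n))h_0^{1/2}\xi\bigr).
\]
Hence $h_n(m_n)$ is invertible on $Q_n\hh$, and its inverse, extended by zero, is
\[
r_n=h_0^{-1/2}\,\Pi_n\bigl(1+\Pi_nk_n(m_n)\Pi_n\bigr)^{-1}\Pi_n\,h_0^{-1/2}.
\]
Thus $0\le r_n\le2$ and $r_n\to r(m)$ strongly. The function $(t,z)\mapsto ze^{it/z}$,
with value $0$ at $z=0$, is continuous on $\R\times[0,2]$. Therefore
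$e^{it_nh_n(m_n)}r_n\to e^{ith(m)}r(m)$ strongly. By unitarity we may replace $r_n$
by $r(m)$ on the left. As $r(m)$ has dense range, the assertion follows.
\end{proof}

\subsection{Proof of Theorem C}

The $C^*$-algebra $\Bl$ generated by all $n_x$ and $c_x$ is the algebra of continuous
functions from $\M$ to the CAR algebra over $\hh$. We use the notation
$c^*(\xi)=\sum_x\xi(x)c_x^*$ and $d\Gamma(z)=\sum_{x,y}z_{xy}c_x^*c_y$. Recall that
$\|c^*(\xi)\|=\|\xi\|$ and that $\|d\Gamma(z)\|$ is at most the trace norm of $z$. A
dot will stand for the variable $m$. In particular,
$Z_y=d\Gamma(z_y(\cdot))$ belongs to $\Bl$.

\step1 The potential.
Put $K_n=d\Gamma(Q_nh(\cdot)Q_n)\in\Bl$. It is even and self-adjoint, and it commutes
with all $n_y$. Since $a_y=(1-n_y)a_yn_y$, we have
$[K_n,a_y]=d\Gamma(Q_nz_y(\cdot)Q_n)a_y$. By Lemma \ref{lem:one}(1), (2) and the
compactness of $\M$, the commutators $i[K_n,A]$ converge for the generators $A$ of
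$\Ao$, and hence for all $A\in\Ao$. The limit is a $*$-derivation $\delta_\circ$ with
\[
\delta_\circ n_y=0,\qquad \delta_\circ a_y=iZ_ya_y,\qquad
\delta_\circ c^*(\xi)=ic^*(h(\cdot)\xi)\quad(\xi\in\hh_\circ).
\]
It commutes with $\Theta$ and, by (\ref{eq:cov}), with the translations. Let
$\Phi\in\PB$ be its standard potential.

\step2 The dynamics.
Put $\alpha^n_t(A)=e^{itU_n}Ae^{-itU_n}$. For $A\in\Al(\La_n)$ we have
$i[U_n,A]=E_{\La_n}\delta_\circ A$, while $U_n$ commutes with $\Al(\La_n^c)$. It
follows that $\alpha_t^n(n_y)=n_y$ and
$\alpha^n_t(c^*(\xi))=c^*(e^{ith_n(\cdot)}\xi)$. By Lemma \ref{lem:conv},
$\alpha_t^n(B)$ converges for each $B\in\Bl$, uniformly for bounded $t$. For
$y\in\La_n$,
\[
\frac{d}{dt}\alpha^n_t(a_y)=i\,\alpha_t^n(E_{\La_n}Z_y)\,\alpha_t^n(a_y).
\]
The coefficient of this linear equation converges uniformly for bounded $t$, because
$E_{\La_n}Z_y\to Z_y\in\Bl$. Hence so does the solution. Thus $\alpha^n_t$ converges on
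all of $\Al$, uniformly for bounded $t$, and the limit $\alpha_t$ is a dynamics. It is
determined by
\[
\alpha_t(n_y)=n_y,\qquad\alpha_t(c^*(\xi))=c^*(e^{ith(\cdot)}\xi),\qquad
\frac d{dt}\alpha_t(a_y)=i\alpha_t(Z_y)\alpha_t(a_y).
\]
These relations are translation covariant, so (IV) holds. For $A\in\Ao$ and large $n$,
\[
\alpha^n_t(A)-A=\int_0^t\alpha_{t'}^n(E_{\La_n}\delta_\circ A)\,dt' .
\]
Passing to the limit gives (II), with $\delta=\delta_\circ$ on $\Ao$. So $\Phi$ is the
standard potential of $\alpha_t$.

\step3 Failure of (III).
There is exactly one state $\omega_*$ with $\omega_*(n_x)=m_*(x)$ and
$\omega_*(c_x^*c_x)=0$ for all $x$. An element $B\in\Bl$ acts on its GNS vector as
$B(m_*)$ does. Hence $\omega_*\circ\alpha_t$ satisfies the same conditions, and
$\omega_*$ is invariant.

For $A\in\Al$ define $\xi_A\in\hh$ by $(\eta,\xi_A)=\omega_*(c^*(\eta)^*A)$. Then
$\|\xi_A\|\le\|A\|$ and $\xi_{c^*(\eta)}=\eta$. If $A$ is local, then
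$\xi_A\in\hh_\circ$, because $\omega_*(c_yA)=\omega_*(\Theta(A)c_y)=0$ for $y$ outside
the support of $A$. The invariance of $\omega_*$ gives
$\xi_{\alpha_t(A)}=e^{ith(m_*)}\xi_A$, so that $\xi_{\delta A}=ih(m_*)\xi_A$ for
$A\in D(\delta)$. By Lemma \ref{lem:one}(3), the functional
\[
\ell(A)=(\zeta,\xi_{\delta A})\qquad(A\in D(\delta))
\]
vanishes on $\Ao$. It is continuous in the graph norm.

Now take $A=c^*(r(\cdot)\zeta)\in\Bl$. For each $m$,
\[
e^{ith(m)}r(m)\zeta-r(m)\zeta=i\int_0^te^{it'h(m)}\zeta\,dt' .
\]
This says that $\alpha_t(A)-A=i\int_0^t\alpha_{t'}(c^*(\zeta))\,dt'$. Hence
$A\in D(\delta)$ and $\delta A=ic^*(\zeta)$, so $\ell(A)=i\|\zeta\|^2\neq0$.
Therefore $\Ao$ is not a core for $\delta$. \qed

\section{Discussion}\label{sec:discussion}

We close with two questions which our arguments leave open.

\medskip\noindent
1. \underline{\bf Existence of a KMS state}

We have not shown that (V) follows from (II) and (IV) for every standard potential,
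and we have no counterexample. By Theorem A, a counterexample would be a translation
invariant dynamics with no ground state and no KMS state at any $\beta\neq0$. By
Theorem B, it would not be approximately inner, and its potential would involve
arbitrarily many bodies without being absolutely summable. Dynamics of UHF algebras
which are not approximately inner do exist \cite{MS}. We know of none which commutes
with the lattice translations.

\medskip\noindent
2. \underline{\bf Cores for absolutely summable potentials}

Theorem C shows that (III) can fail in case (1) of Theorem B. Its construction uses an
unbounded one-particle Hamiltonian. We do not know whether (III) can also fail for a
translation invariant dynamics with an absolutely summable potential. By Theorem B(2)
and Corollary \ref{cor:unique}, the answer affects neither the equivalence of the two
equilibrium conditions nor the uniqueness of such a dynamics.

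\end{document}
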